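\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Diffuse interface flows with unmatched viscosities]
{Global regularity for one-dimensional compressible diffuse interface flows with unmatched viscosities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the barotropic compressible Navier--Stokes/Allen--Cahn and
Navier--Stokes/Cahn--Hilliard systems in one space dimension. When the two
fluids have different viscosities, the viscosity of the mixture depends on the
phase field, and the classical representation formula for the density is lost.
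We prove that both systems have unique global strong solutions for arbitrarily
large non-vacuous periodic data. The viscosity and the mobility are arbitrary
smooth positive functions of the phase field. The pressure may be non-monotone
and phase dependent, and the potential may be of Flory--Huggins type. We also
show that $\|\rho(t)\|_{L^\infty}^\gamma\le C(1+t^{-1})$, where $\gamma>1$ is
the adiabatic exponent and $C$ depends on the data only through the masses and
the energy. This rate is optimal. The proof combines the maximum of the density
with the stress and the chemical potential in one functional, which satisfies a
Riccati inequality.
\end{abstract}
\maketitle

\section{Introduction}

We consider a mixture of two viscous compressible fluids on the torus
$\T=\R/\mathbb Z$. Its density $\rho$, velocity $u$, phase field $\chi$ and
chemical potential $\mu$ satisfy
\begin{subequations}\label{sys}
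\begin{align}
&\rho_t+(\rho u)_x=0,\\
&\rho(u_t+uu_x)+p(\rho,\chi)_x=\big(\eta(\chi)u_x\big)_x-\tfrac12(\chi_x^2)_x,
\label{mom}\\
&\rho\mu=\rho f_\chi(\rho,\chi)-\chi_{xx},\label{chem}
\end{align}
\end{subequations}
together with one of the two laws
\begin{align}
\rho(\chi_t+u\chi_x)&=-b(\chi)\mu,\tag{AC}\label{AC}\\
\rho(\chi_t+u\chi_x)&=\big(b(\chi)\mu_x\big)_x,\tag{CH}\label{CH}
\end{align}
and initial data $(\rho_0,u_0,\chi_0)$. Here $\eta$ is the \emph{viscosity} and
$b$ is the \emph{mobility}. The specific free energy and the pressure are
\begin{equation}\label{free}
f=\int_1^\rho\frac{p_e(z)}{z^2}\,dz+F,\qquad
F=H(\chi)\log\rho+G(\chi),\qquad p=\rho^2f_\rho=p_e(\rho)+\rho H(\chi).
\end{equation}
We have set the capillarity coefficient equal to one. Another positive value
would only change the constants below.

With the Allen--Cahn law \eqref{AC}, the phases can transform into each other.
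This model goes back to Blesgen \cite{Bl}. With the Cahn--Hilliard law
\eqref{CH}, the mass of each fluid is conserved. This is the version of the
Lowengrub--Truskinovsky model \cite{LT} studied by Abels and Feireisl
\cite{AF}, from whom we take the form \eqref{free}. In three dimensions, global
weak solutions were constructed in \cite{AF,FPRS}. Local strong solutions of
models of both types were obtained in \cite{Ko,KZ}.

Our question is whether one-dimensional strong solutions with large data are
global. For \emph{constant} viscosity much is known. Ding, Li and Luo
\cite{DLL} proved global existence for the Allen--Cahn system. Later work covers
initial vacuum \cite{CG}, van der Waals pressure \cite{HMSW} and heat conduction
\cite{CHHS}. For the Cahn--Hilliard system, see the existence and stability
results of \cite{CHMS}. The usual bounds on the density come from the arguments
of Kanel' \cite{Ka} and Kazhikhov--Shelukhin \cite{KS}. They use the fact that
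$\eta u_x$ is the material derivative of $-\eta\log\rho$, so that the momentum
equation can be integrated along particle paths.

Two different fluids generally have different viscosities, and then $\eta$
depends on $\chi$. With a dot denoting the material derivative, we have
\[
\eta(\chi)u_x=-\big(\eta(\chi)\log\rho\big)^{\textstyle\cdot}
+\eta'(\chi)\,\dot\chi\,\log\rho .
\]
The last term calls for a bound on $\dot\chi$ in $L^1_tL^\infty_x$. The energy
does not provide one, and the parabolic estimates for $\chi$ depend on the
density bounds that are to be proved. For the barotropic Allen--Cahn system
with phase dependent viscosity, Chen and Zhu \cite{CZ} obtained blowup criteria.
The closest global result that we know is due to Yan, Ding and Li \cite{YDL}.
They treat the heat-conducting Allen--Cahn system with $\eta=\chi^\alpha$, and
allow large data when $\alpha$ is small, that is, when the viscosity is nearly
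constant. The bibliography of \cite{LC} lists further work on the Allen--Cahn
system with phase dependent viscosity, which we have not been able to consult.

Our first result, Theorem \ref{global}, answers the question for both barotropic
systems. Strong solutions are global for every smooth positive viscosity
$\eta(\chi)$, with no condition on its variation or on the size of the data.
Our second result, Theorem \ref{bounds}, bounds the maximum of the density at
every positive time in terms of the masses and the energy alone. The bound is
uniform as $t\to\infty$. We do not treat the heat-conducting system.

The proof starts from the ordinary differential equation
\[
\eta\,\dot\rho=-\rho\big(\sigma+p+\tfrac12\chi_x^2\big)
\]
along particle paths, in which the total stress $\sigma$ acts as a nonlocal
forcing. We estimate this forcing in terms of the maximum of the density, and
then close the estimate for the maximum itself. Self-consistent arguments of
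this kind are used in \cite{VK} for viscous flows, and in \cite{BLT}, through
invariant regions, for the Euler--Poisson-alignment system. Our estimate of the
stress follows the effective flux method of Hoff \cite{Ho}, see also \cite{Li}.
The new point is that the density enters the estimates for the stress and the
chemical potential only through the \emph{first} power of
$\|\rho\|_{L^\infty}^\gamma$, multiplied by the energy dissipation. No lower
bound on $\rho$ is needed. Since the dissipation is integrable in time, a
suitable combination of these quantities has bounded invariant regions.

Section \ref{results} states the theorems. Section \ref{apriori} derives the
Riccati inequality. Section \ref{continuation} constructs local solutions, rules
out vacuum and the loss of regularity, and completes the proofs.

\section{Main results}\label{results}

We make the following assumptions throughout.
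\begin{itemize}
\item[(A1)] $p_e\in C^\infty(0,\infty)$, $p_e(0+)=0$, and for some $\gamma>1$
and $c_0>0$,
\[
c_0\rho^{\gamma-1}-c_0^{-1}\le p_e'(\rho)\le c_0^{-1}(1+\rho^{\gamma-1}).
\]
\item[(A2)] $G\in C^\infty(I)$ is of one of two types. A \emph{regular}
potential has $I=\R$ and $G(z)\to+\infty$ as $|z|\to\infty$. A \emph{singular}
potential has $I=(-1,1)$, $G$ bounded, $G''$ bounded below, and
$G'(z)\to\pm\infty$ as $z\to\pm1$.
\item[(A3)] $\eta,b,H\in C^\infty(\overline I)$, the functions $\eta$ and $b$
are positive on $\overline I$, and $H$ is bounded.
\end{itemize}
The standard choice $p=\rho^\gamma$, $G=\frac14(1-\chi^2)^2$ is included. So is
the logarithmic Flory--Huggins potential, with $\eta$ interpolating linearly
between any two positive values.

To treat the two systems together, we set
\[
(j,s)=(1,1)\ \text{ for \eqref{AC}},\qquad (j,s)=(2,3)\ \text{ for \eqref{CH}}.
\]
The initial data satisfy
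\begin{equation}\label{data}
\rho_0,u_0\in H^s(\T),\qquad \chi_0\in H^{j+1}(\T),\qquad
\min\rho_0>0,\qquad \chi_0(\T)\subset I.
\end{equation}
A \emph{strong solution} on $[0,T]$ is a solution with $\rho>0$, $\chi\in I$ and
\begin{gather*}
\rho\in C([0,T];H^s),\qquad u\in C([0,T];H^s)\cap L^2(0,T;H^{s+1}),\\
\chi\in C([0,T];H^{j+1})\cap L^2(0,T;H^{s+2}).
\end{gather*}
We write $\|\cdot\|_r$ for the $L^r$ norm. The following local result is of a
standard type, compare \cite{Ko,KZ}. We prove it in Section \ref{localsec},
since we need this particular class.

\begin{theorem}[Local wellposedness]\label{local}
For data \eqref{data}, system \eqref{sys} with \eqref{AC} or \eqref{CH} has a
unique strong solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then
\begin{equation}\label{criterion}
\sup_{t<T^*}\Big(\|\rho\|_{H^s}+\|u\|_{H^s}+\|\chi\|_{H^{j+1}}
+\|1/\rho\|_\infty+\|G'(\chi)\|_\infty\Big)=\infty .
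\end{equation}
\end{theorem}

\begin{theorem}[Global solutions]\label{global}
Assume {\rm(A1)--(A3)}. For all data \eqref{data}, system \eqref{sys} with
\eqref{AC} or \eqref{CH} has a unique global strong solution. There is a
constant $C_*$, depending on the data, such that
\begin{equation}\label{rhobounds}
e^{-C_*(1+t)}\le\rho(t,x)\le C_*\qquad\text{for all }t\ge0,\ x\in\T.
\end{equation}
\end{theorem}

Define the energy, the mass and the initial mean concentration by
\[
E=\int_\T\Big(\tfrac12\rho u^2+\rho f+\tfrac12\chi_x^2\Big)dx,\qquad
m=\int_\T\rho_0\,dx,\qquad \chi_m=\frac1m\int_\T\rho_0\chi_0\,dx .
\]

\begin{theorem}[Bounds depending only on the energy]\label{bounds}
The solution in Theorem \ref{global} satisfies
\begin{equation}\label{smoothing}
\|\rho(t)\|_\infty^\gamma+\|u_x(t)\|_2^2+\|\chi_x(t)\|_4^4
+\|\partial_x^{j-1}\mu(t)\|_2^2\le C\Big(1+\frac1t\Big),\qquad t>0.
\end{equation}
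The constant $C$ depends only on $p_e,G,H,\eta,b$, on $m$, and on an upper bound
for $E(0)$. In the case of \eqref{CH} with a singular potential, it also depends
on $\chi_m$.
\end{theorem}

\begin{remark}
In particular, $C$ does not depend on $\min\rho_0$ or $\max\rho_0$. The rate
$1/t$ cannot be improved, see Remark \ref{sharp}.
\end{remark}

\begin{remark}
The length of the period plays no role. Even reflection of $\rho_0,\chi_0$ and
odd reflection of $u_0$ therefore give the same results for \eqref{AC} on
$(0,1)$ with $u=\chi_x=0$ at the endpoints. This covers all data of class
\eqref{data} that satisfy the boundary conditions. For \eqref{CH}, with the
additional condition $\mu_x=0$, the same holds whenever the reflected data
satisfy \eqref{data}.
\end{remark}

\section{A priori bounds for the diffuse interface systems}\label{apriori}

Fix a strong solution on $[0,T^*)$. The letters $c$ and $C$ denote positive
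constants with the dependence stated in Theorem \ref{bounds}, and $C_\eps$ may
depend on $\eps$ as well. Integrals are over $\T$. The time differentiations
below are justified in Remark \ref{justify}.

Write $\dot h=h_t+uh_x$, and introduce
\[
a=u_x,\qquad q=\chi_x,\qquad g=\dot\chi,\qquad \omega=\partial_x^{j-1}\mu,
\qquad \sigma=\eta a-p-\tfrac12q^2 .
\]
We shall repeatedly use
\begin{equation}\label{rules}
\dot\rho=-\rho a,\qquad \rho\dot u=\sigma_x,\qquad \dot q=g_x-aq,\qquad
\frac{d}{dt}\int h=\int(\dot h+ah).
\end{equation}
The quantities to be bounded are
\[
\Pi=\|\rho\|_\infty^\gamma,\quad Y=\int\frac{\sigma^2}{\eta},\quad
X=\int b\,\omega^2,\quad Q=\int q^4,\quad N=1+\Pi+Y+X+Q.
\]
The associated dissipations are
\[
D=\int\eta a^2+X,\qquad A=\int\frac{\sigma_x^2}{\rho},\qquad B=\int g_x^2,
\qquad K=\int(q^6+q^2\omega^2).
\]
Error terms will be measured by
\[
S=1+\|\sigma\|_\infty^2+DN .
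\]

\subsection{Consequences of the energy identity}
By \eqref{rules} and \eqref{chem},
\[
\frac d{dt}\int\tfrac12\rho u^2=-\int\sigma a,\qquad
\frac d{dt}\int\big(\rho f+\tfrac12q^2\big)
=-\int\big(p+\tfrac12q^2\big)a+\int\rho\mu g .
\]
For both laws $\int\rho\mu g=-X$, so $E'=-D$. By (A1) and the boundedness of
$H$, we have $\rho f\ge c\rho^\gamma-C+\rho G(\chi)$. Since $G$ is bounded
below,
\begin{equation}\label{energy}
\sup_{t<T^*}\int\big(\rho u^2+\rho^\gamma+\rho|G(\chi)|+q^2\big)
+\int_0^{T^*}D\,dt\le C .
\end{equation}
If $G$ is regular, then at each time $G(\chi)\le C$ at some point, and the
oscillation of $\chi$ is at most $\|q\|_2$. Hence $|\chi|\le C$ for both types
of potential. On the range of $\chi$, the functions $\eta^{\pm1}$, $b^{\pm1}$,
$H$ and their derivatives are therefore bounded, $|G|\le C$, and $G''\ge-C$.

Set $\Lambda=1+\rho^\gamma+q^2$ and $r=\rho(1+|\log\rho|)$. From (A1) we get
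$p\ge c\rho^\gamma-C$ and $|p|+\rho|p_\rho|\le C(1+\rho^\gamma)$. This gives the
pointwise bounds
\begin{gather}
-a\le C(1+|\sigma|)-c(\rho^\gamma+q^2),\label{onesided}\\
|a|\le C(|\sigma|+\Lambda),\qquad |\sigma|\le C(|a|+\Lambda),\qquad
\rho|F|\le Cr,\qquad \rho f_{\chi\chi}\ge-Cr.\label{pointwise}
\end{gather}
By \eqref{energy} and \eqref{pointwise},
\begin{equation}\label{integrals}
\int\Lambda\le C,\qquad \int\Lambda^2\le C(1+\Pi+Q),\qquad
\int\rho^{3\gamma}\le C\Pi^2,\qquad X\le D\le CN .
\end{equation}

\begin{lemma}\label{interp}
For every $\eps>0$,
\begin{align}
\|\sigma\|_\infty^2&\le\eps A+C_\eps(1+D),\label{i1}\\
\|g\|_\infty^2&\le C(B+X),\label{i2}\\
\int rg^2&\le\eps B+C_\eps X,\label{i3}\\
\int a^2q^2&\le C(K+S).\label{i4}
\end{align}
\end{lemma}

\begin{proof}
Let $J$ be an interval of length $\ell\le1$ containing $x$. By \eqref{energy},
$\int_J\rho\le C\ell^{1-1/\gamma}$. Hence
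\[
|\sigma(x)|\le\ell^{-1}\|\sigma\|_1+\int_J|\sigma_x|
\le C\ell^{-1}(1+D^{1/2})+C\big(\ell^{1-1/\gamma}A\big)^{1/2}.
\]
Taking $\ell$ small proves \eqref{i1}.

Both laws give $|\int\rho g|\le CX^{1/2}$, and the oscillation of $g$ is at most
$B^{1/2}$. This proves \eqref{i2}.

The integral $\int\rho g^2$ equals $-\int b\mu g$ for \eqref{AC} and
$-\int b\mu_xg_x$ for \eqref{CH}. In either case it is at most
$CX^{1/2}(B+X)^{1/2}$. For any $\delta>0$ we have
$r\le\delta(1+\rho^\gamma)+C_\delta\rho$, so
\[
\int rg^2\le C\delta(B+X)+C_\delta X^{1/2}(B+X)^{1/2}.
\]
Young's inequality gives \eqref{i3}.

Finally, the integral of $a^2q^2$ over $\{q^2\le1+\Pi\}$ is at most $CDN$. On
the complement $\Lambda\le2q^2$, so that $a^2q^2\le C(\sigma^2q^2+q^6)$. Since
$\int q^2\le C$, we obtain \eqref{i4}.
\end{proof}

\subsection{Four differential inequalities}
We estimate $\Pi$, $Y$, $X$ and $Q$ in turn.

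\smallskip
\textbf{Step 1: The density.}
For almost every $t$, $\Pi'$ equals $-\gamma\rho^\gamma a$ evaluated at a
maximum point of $\rho$. By \eqref{onesided},
$\Pi'\le C\Pi(1+\|\sigma\|_\infty)-c\Pi^2$. Thus, for some $c_1>0$,
\begin{equation}\label{step1}
\Pi'+2c_1\Pi^2\le CS .
\end{equation}

\textbf{Step 2: The stress.}
We have $\dot a=(\sigma_x/\rho)_x-a^2$ and $\dot p=-\rho p_\rho a+\rho H'g$.
Therefore
\[
\dot\sigma=\eta\Big(\frac{\sigma_x}{\rho}\Big)_x-\eta a^2+\eta'ga
+(\rho p_\rho+q^2)a-\rho H'g-qg_x .
\]
Insert this in
\[
Y'=\int\frac{2\sigma\dot\sigma}{\eta}
+\int\Big(a-\frac{\eta'}{\eta}g\Big)\frac{\sigma^2}{\eta}.
\]
The weight $1/\eta$ turns the leading term into $-2A$, with no derivative
falling on $\eta$. In the last integral we bound one factor $|\sigma|$ by
$C(|a|+\Lambda)$. Using \eqref{integrals}, we find
\begin{align*}
Y'+2A&\le C\int|\sigma|\big(a^2+\Lambda|a|+\Lambda|g|+|q||g_x|+|a||g|\big)\\
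&\le C\|\sigma\|_\infty\big(D+(DN)^{1/2}+\|g\|_\infty+B^{1/2}\big)
+C\|g\|_\infty(DY)^{1/2}.
\end{align*}
Since $D^2\le CDN$ and $X\le DN$, it follows from \eqref{i2} that
\begin{equation}\label{step2}
Y'+2A\le C_1B+CS .
\end{equation}

\textbf{Step 3: The chemical potential.}
For \eqref{AC} we use $b\mu=-\rho g$. For \eqref{CH} we use
$\dot\omega=(\dot\mu)_x-a\omega$ and integrate by parts. The result is
\[
X'=-2\int\rho g\dot\mu+\int(b'g\pm ba)\,\omega^2,
\]
with the upper sign for \eqref{AC}. The operator $\rho^{-1}\partial_x$ commutes
with the material derivative. Hence \eqref{chem} gives
$\rho\dot\mu=\rho f_{\chi\chi}g-\rho H'a-(g_x-aq)_x$, and
\[
X'+2B=\int\Big(2aqg_x-2\rho f_{\chi\chi}g^2+2\rho H'ag+b'g\,\omega^2
\pm ba\,\omega^2\Big).
\]
By \eqref{i4}, the first term contributes at most $\eps B+C_\eps(K+S)$. By
\eqref{pointwise} and \eqref{i3}, the second contributes at most
$\eps B+C_\eps S$. For the next two we use $\rho\le\Lambda$ and
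$X\le(DN)^{1/2}$:
\[
\int(\rho|a|+\omega^2)|g|\le C\|g\|_\infty(DN)^{1/2}\le\eps B+C_\eps S .
\]
The last term is the reason for including $\Pi$ in $N$:
\[
\int|a|\,\omega^2\le C\big(1+\|\sigma\|_\infty+\Pi\big)X+C\int q^2\omega^2
\le C(S+K).
\]
Fixing a small $\eps$, we obtain
\begin{equation}\label{step3}
X'+B\le C_2K+CS .
\end{equation}

\textbf{Step 4: The capillary stress.}
It remains to control $K$ at the cost of an arbitrarily small multiple of $B$.
Define
\[
\widetilde Q=Q+12\int\rho Fq^2\ \text{ for \eqref{AC}},\qquad
\widetilde Q=Q\ \text{ for \eqref{CH}}.
\]
For every $\delta>0$ we have $r\le\delta\rho^\gamma+C_\delta$. Young's
inequality then gives
\begin{equation}\label{young}
\int rq^2\le\delta(Q+\Pi)+C_\delta,\qquad
\int r^2q^2\le\delta(K+\Pi^2)+C_\delta .
\end{equation}

\begin{lemma}\label{capillary}
There is $c_2>0$ such that, for every $\eps>0$,
\begin{equation}\label{step4}
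\widetilde Q'+c_2K\le\eps(B+\Pi^2)+C_\eps S .
\end{equation}
Moreover, in the case \eqref{CH},
\begin{equation}\label{CHsup}
\|\mu\|_\infty+\|q\|_\infty\le C(1+X^{1/2}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{rules}, $Q'=4\int q^3g_x-3\int aq^4$. By \eqref{onesided} and Young's
inequality, $-3aq^4\le-cq^6+C(1+\sigma^2)q^2$. Hence
\begin{equation}\label{Qbasic}
Q'+c\int q^6\le4\int q^3g_x+CS .
\end{equation}

\emph{The case \eqref{AC}.} From $q_x=\rho(f_\chi-\mu)$ and $\rho g=-b\mu$ we
get
\[
4\int q^3g_x=-12\int q^2q_xg=-12\int bq^2\mu^2-12\int\rho f_\chi g\,q^2 .
\]
On the other hand, $\dot F=f_\chi g-Ha$, so
\[
\frac d{dt}\int\rho Fq^2=\int\rho f_\chi g\,q^2-\int\rho Haq^2
+2\int\rho Fq(g_x-aq).
\]
The terms containing $f_\chi$ cancel in $\widetilde Q'$. For any $\theta>0$ we
are left with
\[
\widetilde Q'+cK\le C\int r|q|\big(|g_x|+|aq|\big)+CS
\le\theta\Big(B+\int a^2q^2\Big)+C_\theta\int r^2q^2+CS .
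\]
Apply \eqref{i4} and \eqref{young}, choosing first $\theta$ and then $\delta$
small. This gives \eqref{step4} with $c_2=c/2$.

\emph{The case \eqref{CH}.} The oscillation of $\mu$ is at most $CX^{1/2}$. We
claim that
\begin{equation}\label{fchi}
\int\rho|f_\chi|\le C(1+X^{1/2}).
\end{equation}
Since $\int r\le C$, this is clear for a regular potential. For a singular
potential we use a standard inequality, see for instance \cite{MZ}. For fixed
$z_0\in I$, the limits of $G'$ in (A2) imply
\begin{equation}\label{MZ}
|G'(z)|\le C(z_0)\,G'(z)(z-z_0)+C'(z_0),\qquad z\in I,
\end{equation}
with positive constants $C(z_0)$, $C'(z_0)$. Now $\int\rho(\chi-\chi_m)=0$ at
all times, so \eqref{chem} gives
\[
\int\rho f_\chi(\chi-\chi_m)=\int\rho\mu(\chi-\chi_m)-\int q^2\le CX^{1/2}.
\]
Together with \eqref{MZ} for $z_0=\chi_m$, this proves \eqref{fchi}.

Since $\int\rho\mu=\int\rho f_\chi$, the bound on $\mu$ in \eqref{CHsup}
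follows. The function $q$ has a zero, so
$\|q\|_\infty\le\int\rho|f_\chi-\mu|$, which completes \eqref{CHsup}.
Consequently
\[
K\le C\|q\|_\infty^4+C\|q\|_\infty^2X\le C(1+X)^2\le CS .
\]
As $4\int q^3g_x\le\eps B+C_\eps K$, inequality \eqref{step4} follows from
\eqref{Qbasic}.
\end{proof}

\subsection{The Riccati inequality and its invariant regions}

\begin{proposition}\label{main}
For $0<t<T^*$,
\begin{equation}\label{mainbound}
N(t)\le C\min\Big\{N(0),\,1+\frac1t\Big\},\qquad
\int_0^t\big(A+B+\|\sigma\|_\infty^2\big)\,d\tau\le C\big(N(0)+t\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda_1=C_1+2$ and $\lambda_2=(\lambda_1C_2+1)/c_2$, and set
\[
L=C_0+\Pi+Y+\lambda_1X+\lambda_2\widetilde Q .
\]
By \eqref{pointwise} and \eqref{young}, we can fix $C_0$ so that
$cN\le L\le CN$. Choose $\eps$ in \eqref{step4} with
$\lambda_2\eps\le\min\{1,c_1\}$. Adding \eqref{step1}, \eqref{step2},
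\eqref{step3} and \eqref{step4} with the weights in $L$ gives
\[
L'+2A+B+K+c_1\Pi^2\le CS .
\]
By \eqref{i1}, the right-hand side is at most $A+C(1+DN)$.

Next, \eqref{pointwise} and \eqref{integrals} give $X+Y\le C(1+D+\Pi+Q)$. We
also have $D^2\le CDN$ and $Q^2\le\int q^2\int q^6\le CK$. It follows that
$N^2\le C(1+\Pi^2+K+DN)$. We arrive at
\begin{equation}\label{riccati}
L'+A+B+c_3L^2\le C_3+C_3DL .
\end{equation}

Put $Z(t)=L(t)\exp\big(-C_3\int_0^tD\,d\tau\big)$. By \eqref{energy},
$cL\le Z\le L$, and \eqref{riccati} implies
\[
Z'\le c_3(\kappa^2-Z^2),\qquad \kappa=\sqrt{C_3/c_3}.
\]
Every region $\{Z\le M\}$ with $M\ge\kappa$ is therefore invariant. Comparison
with the supersolution $\kappa+(c_3t)^{-1}$ also gives
$Z(t)\le\kappa+(c_3t)^{-1}$. Since $N(0)\ge1$, this proves the first bound in
\eqref{mainbound}. The second follows by integrating \eqref{riccati} and using
\eqref{energy} and \eqref{i1}.
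\end{proof}

\section{Global strong solutions}\label{continuation}

\subsection{Mass coordinates and local solutions}\label{localsec}
Let $y\in\R/m\mathbb Z$ be the Lagrangian mass coordinate and let $v=1/\rho$.
Then $\partial_y=v\partial_x$, and the material derivative becomes $\partial_t$.
Set $k=\eta(\chi)/v$. Let $\beta=b(\chi)v$ for \eqref{AC} and $\beta=b(\chi)/v$
for \eqref{CH}. In these variables,
\[
\chi_y=vq,\qquad \mu=f_\chi-q_y,\qquad
g=(-1)^j\partial_y^{j-1}\big(\beta\,\partial_y^{j-1}\mu\big).
\]
We take as unknowns $u$, $q$ and the mean $\bar\chi(t)$ of $\chi$ in $y$. The
other fields are recovered from
\begin{equation}\label{recover}
v=v_0+\int_0^tu_y\,d\tau,\qquad \chi=\bar\chi+\partial_y^{-1}(vq),
\end{equation}
where $\partial_y^{-1}h$ is the mean-free primitive of the mean-free part of
$h$. The equations become
\begin{subequations}\label{lag}
\begin{align}
&u_t-(ku_y)_y=-\big(p+\tfrac12q^2\big)_y,\label{lagu}\\
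&q_t+\frac{(-1)^j}{v}\partial_y^j\big(\beta\,\partial_y^jq\big)
=\frac{(-1)^j}{v}\partial_y^j\big(\beta\,\partial_y^{j-1}f_\chi\big)
-\frac{qu_y}{v},\label{lagq}\\
&\bar\chi'=\frac1m\int g\,dy .
\end{align}
\end{subequations}
Conversely, \eqref{lagq} says that $(vq)_t=g_y$. Thus a solution of
\eqref{recover}--\eqref{lag} keeps $\int vq\,dy=0$, and satisfies $\chi_y=vq$
and $\chi_t=g$. The change of variables $x_y=v$, $x_t=u$ preserves the Sobolev
classes that we use. Strong solutions therefore correspond to solutions
$U=(u,q,\bar\chi)$, with $v>0$ and $\chi\in I$, in
\[
\mathcal E_T=\big(H^1_tH^{s-1}\cap L^2_tH^{s+1}\big)\times
\big(H^1_tL^2\cap L^2_tH^{2j}\big)\times H^1(0,T).
\]
We include the norm of $C([0,T];H^s\times H^j\times\R)$ in the norm of
$\mathcal E_T$.

\begin{proof}[Proof of Theorem \ref{local}]
The initial coefficients $v_0,k_0,\beta_0$ are positive and belong to $H^s$. The
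operators
\[
\mathcal A_1=-\partial_y(k_0\partial_y)\ \text{ on }L^2(dy),\qquad
\mathcal A_2=(-1)^jv_0^{-1}\partial_y^j(\beta_0\partial_y^j)\ \text{ on }
L^2(v_0\,dy)
\]
are self-adjoint and nonnegative. For integers $0\le n\le s+1$, the domain of
$(1+\mathcal A_1)^{n/2}$ is $H^n$. The operator $\mathcal A_2$ has domain
$H^{2j}$ and form domain $H^j$. By the spectral theorem, the linear problem
\[
u_t+\mathcal A_1u=h_1,\qquad q_t+\mathcal A_2q=h_2,\qquad \bar\chi'=h_3
\]
has a unique solution in $\mathcal E_T$ for data in $H^s\times H^j\times\R$ and
$h\in\mathcal F_T=L^2(0,T;H^{s-1}\times L^2\times\R)$. The corresponding
estimate is uniform for $T\le1$.

Write \eqref{lag} in this form, with $h=h(U)$. Let $U$ and $\hat U$ have the
prescribed initial value and norm at most $R$, and let $\delta$ denote
differences of the associated fields. By \eqref{recover} and interpolation,
$\|\delta\chi\|_{L^\infty_tH^s}\le C_R\|\delta U\|_{\mathcal E_T}$ and
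\begin{equation}\label{small}
\|\delta v\|_{L^\infty_tH^s}+\|\delta\chi\|_{L^\infty_tH^j}
+\|\delta u\|_{L^2_tH^s}+\|\delta q\|_{L^2_tH^s}
\le C_RT^{1/4}\|\delta U\|_{\mathcal E_T}.
\end{equation}
In the same four norms, $v-v_0$, $\chi-\chi_0$, $u$ and $q$ are at most
$C_RT^{1/4}$. For small $T$, the pair $(v,\chi)$ thus stays in a fixed compact
subset of $(0,\infty)\times I$.

The highest order terms of $h$ satisfy
\begin{gather*}
\|(k-k_0)u_y\|_{H^s}\le C\big(\|k-k_0\|_{H^1}\|u\|_{H^{s+1}}
+\|k-k_0\|_{H^s}\|u\|_{H^s}\big),\\
\big\|(-1)^jv^{-1}\partial_y^j(\beta\partial_y^jq)-\mathcal A_2q\big\|_2
\le C_R\big(\|v-v_0\|_{H^j}+\|\chi-\chi_0\|_{H^j}\big)\|q\|_{H^{2j}}.
\end{gather*}
We also have $\|q^2\|_{H^s}\le C\|q\|_\infty\|q\|_{H^s}$. Since $s=2j-1$, all
the remaining terms of $h$ are bounded and Lipschitz in $U$ with values in
$L^\infty(0,T;H^{s-1}\times L^2\times\R)$. The same product estimates apply to
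differences. With \eqref{small}, they give
\[
\|h(U)\|_{\mathcal F_T}\le C_RT^{1/4},\qquad
\|h(U)-h(\hat U)\|_{\mathcal F_T}\le C_RT^{1/4}\|\delta U\|_{\mathcal E_T}.
\]
For large $R$ and small $T$, the contraction principle gives a solution. As $R$
can be taken arbitrarily large, the solution is unique in $\mathcal E_T$. The
existence time is bounded below in terms of the initial value of the quantity in
\eqref{criterion}. This proves the continuation criterion.
\end{proof}

\begin{remark}\label{justify}
In mass coordinates, a strong solution has $v,\chi\in H^1_tH^1$ and
$q\in H^1_tL^2\cap L^\infty_{t,y}$. This justifies the differentiation of $E$
and $\widetilde Q$. It also shows that $\max\rho^\gamma$ and $\max\chi$ are
absolutely continuous. Almost everywhere, their derivatives are the time
derivatives of $\rho^\gamma$ and $\chi$ at a maximum point. For $Y$ and $X$ we
use
\[
\frac d{dt}\int wz^2\,dy=2\langle z_t,wz\rangle+\int w_tz^2\,dy .
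\]
By density of smooth functions $z$, this holds for
$z\in L^2_tH^n\cap H^1_tH^{-n}$ and $w\in L^\infty_tH^n\cap H^1_tH^1$, $n\ge1$.
We apply it with $(z,w,n)=(\sigma,v/\eta,1)$ and
$(z,w,n)=(\partial_y^{j-1}\mu,\beta,j)$.
\end{remark}

\subsection{Absence of vacuum and separation from the pure phases}
From now on $C_*$ may depend on the data, but not on time, and $C_T$ may also
depend on a finite time $T\le T^*$.

\begin{lemma}\label{novacuum}
On $[0,T^*)$ we have $\|q\|_\infty\le C_*$ and \eqref{rhobounds}. On $[0,T)$,
the function $\chi$ takes its values in a compact subset of $I$.
\end{lemma}

\begin{proof}
Proposition \ref{main} gives $N\le C_*$, and in particular $\rho\le C_*$. For
\eqref{CH}, the bound on $q$ is \eqref{CHsup}. For \eqref{AC}, we have
$\int\rho|\mu|\le C_*$ and
\[
\int\rho f_\chi\chi=\int\rho\mu\chi-\int q^2\le C_* .
\]
Using \eqref{MZ} with $z_0=0$ if $G$ is singular, we obtain
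$\int\rho|f_\chi|\le C_*$. Hence
$\|q\|_\infty\le\int\rho|f_\chi-\mu|\le C_*$.

It follows that $|a|\le C_*(1+\|\sigma\|_\infty)$. Integrating
$\dot\rho=-\rho a$ along particle paths and using \eqref{mainbound} gives the
lower bound in \eqref{rhobounds}.

The last assertion needs proof only for singular $G$. We now know that
$|f_\chi-G'(\chi)|=|H'\log\rho|\le C_T$. For almost every $t$, $\chi(t)$ is of
class $C^2$. At a maximum point, \eqref{chem} then gives
\[
\mu\ge f_\chi\ge G'(\chi)-C_T .
\]
For \eqref{CH}, $\mu$ is bounded by \eqref{CHsup}, so $\max\chi$ stays away from
$1$. For \eqref{AC}, choose $z_1\in[\max\chi_0,1)$ such that $G'>C_T$ on
$[z_1,1)$. Whenever $\max\chi\ge z_1$, its derivative is $-b\mu/\rho<0$. Thus
$\max\chi\le z_1$ on $[0,T)$. The minimum is treated in the same way.
\end{proof}

\subsection{Proof of Theorems \ref{global} and \ref{bounds}}
Suppose that $T=T^*<\infty$. We work in mass coordinates on $(0,T)$. By Lemma
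\ref{novacuum}, $(v,\chi)$ stays in a compact subset of $(0,\infty)\times I$,
and $q$ and $\chi_y=vq$ are bounded. Note that $A=\int\sigma_y^2\,dy$. By
\eqref{energy}, \eqref{i2}, \eqref{CHsup} and Proposition \ref{main},
\[
u,\,a\in L^\infty_tL^2,\qquad \sigma\in L^2_tH^1,\qquad g\in L^2_tL^2,\qquad
\mu\in L^\infty_tH^{j-1}.
\]
In particular, $u\in L^\infty_tH^1$ and $q_y=f_\chi-\mu\in L^\infty_tL^2$.

Differentiating $a=(\sigma+p+\frac12q^2)/\eta$ gives
\begin{equation}\label{ay}
|a_y|\le C_T\big(1+|\sigma|+|\sigma_y|+|v_y|+|q_y|\big).
\end{equation}
Since $v_t=va$, we obtain
\[
\frac d{dt}\|v_y\|_2^2\le C_T\big(1+\|\sigma\|_{H^1}\big)\big(1+\|v_y\|_2^2\big).
\]
Hence $v\in L^\infty_tH^1$. By \eqref{ay}, $u_y=va\in L^2_tH^1$. Moreover
$\chi_y=vq\in L^\infty_tH^1$. For \eqref{AC}, these bounds contradict
\eqref{criterion}.

For \eqref{CH} we also have $q_y=f_\chi-\mu\in L^\infty_tH^1$. Let
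$n\in\{2,3\}$. Leibniz's rule gives
\[
\|\partial_y^n(ku_y)-k\,\partial_y^{n+1}u\|_2\le C_T\|k\|_{H^n}\|u\|_{H^n}.
\]
The composition estimate gives
$\|k\|_{H^n}+\|p\|_{H^n}\le C_T(1+\|v\|_{H^n}+\|\chi\|_{H^n})$. Apply
$\partial_y^n$ to $v_t=u_y$ and to \eqref{lagu}, and test with $\partial_y^nv$
and $\partial_y^nu$. This yields
\begin{multline*}
\frac d{dt}\big(\|\partial_y^nv\|_2^2+\|\partial_y^nu\|_2^2\big)
+C_T^{-1}\|\partial_y^{n+1}u\|_2^2\\
\le C_T\big(1+\|u\|_{H^n}^2\big)\big(1+\|v\|_{H^n}^2+\|\chi\|_{H^n}^2\big)
+C_T\|q\|_{H^n}^2 .
\end{multline*}
By Gronwall's inequality,
\begin{equation}\label{boot}
u,q\in L^2_tH^n,\quad\chi\in L^\infty_tH^n\qquad\Longrightarrow\qquad
v,u\in L^\infty_tH^n,\quad u\in L^2_tH^{n+1}.
\end{equation}
The hypotheses hold for $n=2$. The conclusion gives
$\chi_y=vq\in L^\infty_tH^2$ and $f_\chi\in L^\infty_tH^2$. Since
$(\beta\mu_y)_y=g\in L^2_tL^2$, we have $\mu\in L^2_tH^2$, and so
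$q_y=f_\chi-\mu\in L^2_tH^2$. Thus \eqref{boot} applies with $n=3$. The
functions $v,u,\chi$ are then bounded in $H^3$, which contradicts
\eqref{criterion}.

Therefore $T^*=\infty$ in both cases. Together with Lemma \ref{novacuum}, this
proves Theorem \ref{global}. The left-hand side of \eqref{smoothing} is at most
$CN$ by \eqref{integrals}, so Theorem \ref{bounds} follows from Proposition
\ref{main}. \qed

\begin{remark}[Optimality of the rate]\label{sharp}
Let $H=0$ and $u_0=0$, and let $\chi_0$ be a constant at which $G$ is minimal.
The iteration in the proof of Theorem \ref{local} preserves $q=0$ and
$\bar\chi=\chi_0$, so $\chi$ stays constant. For large $n$, choose a smooth
positive $\rho_0$ of mass one with $\|\rho_0\|_\infty^\gamma=n$ and with
$\int\rho_0^\gamma$ bounded independently of $n$. The energies are then
uniformly bounded, and $N(0)\le Cn$. By Proposition \ref{main},
\[
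\int_0^{1/n}\|a\|_\infty\,dt
\le C\int_0^{1/n}\big(1+\Pi+\|\sigma\|_\infty\big)\,dt\le C .
\]
Following the particle that starts at a maximum of $\rho_0$, we find
$\|\rho(1/n)\|_\infty^\gamma\ge cn$. Hence $1/t$ in \eqref{smoothing} cannot be
replaced by a function that is $o(1/t)$ as $t\to0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} H. Abels and E. Feireisl.
On a diffuse interface model for a two-phase flow of compressible viscous fluids.
\emph{Indiana Univ. Math. J.}, 57:659--698, 2008.

\bibitem{BLT} M. Bhatnagar, H. Liu and C. Tan.
Critical thresholds in the Euler-Poisson-alignment system.
\emph{J. Differential Equations}, 375:82--119, 2023.

\bibitem{Bl} T. Blesgen.
A generalization of the Navier--Stokes equations to two-phase flows.
\emph{J. Phys. D}, 32:1119--1123, 1999.

\bibitem{CG} M. Chen and X. Guo.
Global large solutions for a coupled compressible Navier--Stokes/Allen--Cahn
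system with initial vacuum.
\emph{Nonlinear Anal. Real World Appl.}, 37:350--373, 2017.

\bibitem{CZ} S. Chen and C. Zhu.
Blow-up criterion and the global existence of strong/classical solutions to
Navier--Stokes/Allen--Cahn system.
\emph{Z. Angew. Math. Phys.}, 72, 2021.

\bibitem{CHHS} Y. Chen, Q. He, B. Huang and X. Shi.
Global strong solution to a thermodynamic compressible diffuse interface model
with temperature dependent heat-conductivity in 1-D. arXiv:2003.12793.

\bibitem{CHMS} Y. Chen, Q. He, M. Mei and X. Shi.
Asymptotic stability of solutions for 1-D compressible
Navier--Stokes--Cahn--Hilliard system. arXiv:1802.05390.

\bibitem{DLL} S. Ding, Y. Li and W. Luo.
Global solutions for a coupled compressible Navier--Stokes/Allen--Cahn system
in 1D. \emph{J. Math. Fluid Mech.}, 15:335--360, 2013.

\bibitem{FPRS} E. Feireisl, H. Petzeltov\'a, E. Rocca and G. Schimperna.
Analysis of a phase-field model for two-phase compressible fluids.
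\emph{Math. Models Methods Appl. Sci.}, 20:1129--1160, 2010.

\bibitem{HMSW} Q. He, M. Mei, X. Shi and X. Wang.
Global solution for gas-liquid flow of 1-D van der Waals equation of state with
large initial data. arXiv:1810.00291.

\bibitem{Ho} D. Hoff.
Global solutions of the Navier--Stokes equations for multidimensional
compressible flow with discontinuous initial data.
\emph{J. Differential Equations}, 120:215--254, 1995.

\bibitem{Ka} Ya. I. Kanel'.
On a model system of equations of one-dimensional gas motion.
\emph{Differential Equations}, 4:374--380, 1968.

\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin.
Unique global solution with respect to time of initial-boundary value problems
for one-dimensional equations of a viscous gas.
\emph{J. Appl. Math. Mech.}, 41:273--282, 1977.

\bibitem{Ko} M. Kotschote.
Strong solutions of the Navier--Stokes equations for a compressible fluid of
Allen--Cahn type. \emph{Arch. Ration. Mech. Anal.}, 206:489--514, 2012.

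\bibitem{KZ} M. Kotschote and R. Zacher.
Strong solutions in the dynamical theory of compressible fluid mixtures.
\emph{Math. Models Methods Appl. Sci.}, 25:1217--1256, 2015.

\bibitem{LC} D. Lei and Z. Chen.
Nonlinear stability of a composite wave to the Cauchy problem of 1-D full
compressible Navier--Stokes--Allen--Cahn system. arXiv:2510.20298.

\bibitem{Li} J. Li.
Global well-posedness of the one-dimensional compressible Navier--Stokes
equations with constant heat conductivity and nonnegative density.
\emph{SIAM J. Math. Anal.}, 51:3666--3693, 2019.

\bibitem{LT} J. Lowengrub and L. Truskinovsky.
Quasi-incompressible Cahn--Hilliard fluids and topological transitions.
\emph{Proc. R. Soc. Lond. A}, 454:2617--2654, 1998.

\bibitem{MZ} A. Miranville and S. Zelik.
Robust exponential attractors for Cahn--Hilliard type equations with singular
potentials. \emph{Math. Methods Appl. Sci.}, 27:545--582, 2004.

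\bibitem{VK} V. A. Vaigant and A. V. Kazhikhov.
On existence of global solutions to the two-dimensional Navier--Stokes equations
for a compressible viscous fluid. \emph{Siberian Math. J.}, 36:1108--1141, 1995.

\bibitem{YDL} Y. Yan, S. Ding and Y. Li.
Strong solutions for 1D compressible Navier--Stokes/Allen--Cahn system with phase
variable dependent viscosity. \emph{J. Differential Equations}, 326:1--48, 2022.

\end{thebibliography}
\end{document}
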